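\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{itemsep=0.1em,topsep=0.2em}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\loss}{loss}

\title{Resilience of Long Cycles and Hamiltonicity\\ throughout the Random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{G_m\}$ be the random graph process on $n$ vertices. Nenadov, Steger, and Truji\'c showed that, from $m=(\frac16+o(1))n\log n$ on, the $2$-core of $G_m$ asymptotically almost surely stays Hamiltonian when an adversary deletes at most a $(\frac12-o(1))$-fraction of the edges at each vertex. We determine what such an adversary can achieve from a linear number of edges on, and allow the fraction to be $\frac12-C\sqrt{n/m}$. In every graph the adversary can leave, any family of disjoint cycles longer than $\log n$ is covered by a single cycle. For $m\gg n$, the longest cycle is exactly as large as the largest $2$-regular subgraph. For every $k\ge2$ we obtain a necessary and sufficient condition for the $k$-core to be resiliently Hamiltonian, which always holds if $k\ge4$. For the $2$-core it gives the sharp threshold $\frac n6(\log n+9\log\log n)$, which comes later than the threshold for Hamiltonicity. Below this threshold we find the asymptotic number of vertices that the adversary can force a longest cycle to miss.
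\end{abstract}

\section{Introduction}

Hamiltonicity has been a test case for the theory of random graphs since the work of P\'osa~\cite{Posa}. Following Sudakov and Vu~\cite{SV}, one can measure how firmly a graph has this property by letting an adversary delete a bounded proportion of the edges at every vertex.

\begin{definition}
Let $\alpha\in[0,1]$. A spanning subgraph $H$ of a graph $G$ is an \emph{$\alpha$-remainder} of $G$ if $\deg_H(v)\ge(1-\alpha)\deg_G(v)$ for every vertex $v$. The graph $G$ is \emph{$\alpha$-resilient} if all its $\alpha$-remainders are Hamiltonian.
\end{definition}

Dirac's theorem~\cite{Dirac} shows that $K_n$ is $\alpha$-resilient for every $\alpha<1/2$. Asymptotically the same is true for random graphs with $\omega(n\log n)$ edges, as shown by Lee and Sudakov~\cite{LS}, and for pseudorandom regular graphs~\cite{DKL}.

In the \emph{random graph process} $\{G_m\}$ the edges of $K_n$ are inserted one at a time in a uniformly random order, and $G_m$ consists of the first $m$ of them. We write $G_m^{(k)}$ for the \emph{$k$-core} of $G_m$, its largest subgraph of minimum degree at least $k$; thus $G_m^{(0)}=G_m$. Montgomery~\cite{Mon} and Nenadov, Steger, and Truji\'c~\cite{NST} proved that asymptotically almost surely (a.a.s.) $G_m$ is $(1/2-\eps)$-resilient as soon as its minimum degree is two. The main theorem of~\cite{NST} starts earlier: for every fixed $\eps>0$, a.a.s.
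\begin{equation}\label{eq:NST}
G_m^{(2)}\text{ is $(1/2-\eps)$-resilient for every }m\ge\tfrac{1+\eps}{6}\,n\log n .
\end{equation}
This leaves open when exactly the core becomes resilient, and what the adversary can do before that. In this paper we answer both questions.

\subsection{Results}

Throughout, $C$ is a sufficiently large absolute constant. We call $\alpha$ \emph{admissible} for $m$ if
\[
0\le\alpha\le\tfrac12-C\sqrt{n/m}.
\]
Admissible values exist as soon as $m\ge4C^2n$, and $1/2-\eps$ is admissible for $m\ge C^2n/\eps^2$.

\paragraph{Long cycles.}
A cycle cannot have more vertices than the largest $2$-regular subgraph. Our first result says that the adversary cannot create any other obstacle.

\begin{theorem}\label{thm:long}
Let $\omega=\omega(n)\to\infty$. A.a.s.\ the following holds for every $m$, every $k\ge0$ such that $G_m^{(k)}$ is non-empty, every admissible $\alpha$, and every $\alpha$-remainder $H$ of $G_m^{(k)}$.
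\begin{enumerate}[(i)]
\item For any family of vertex-disjoint cycles in $H$, each of length more than $\log n$, there is a single cycle in $H$ containing all their vertices.
\item If $m\ge\omega n$, the same is true with no restriction on the lengths. In particular, the length of a longest cycle of $H$ equals the largest order of a $2$-regular subgraph of $H$.
\end{enumerate}
\end{theorem}

Some restriction is needed in (i), since for $m=\Theta(n)$ the graph $G_m$ has a triangle component with probability bounded away from zero. Dellamonica, Kohayakawa, Marciniszyn, and Steger~\cite{DKMS} showed that for $m\gg n$ a $(1/2-\eps)$-remainder of $G_m$ has a cycle of length $(1-o(1))n$. An exact formula was known without an adversary: Anastos and Frieze~\cite{AF} found one for $G_{n,c/n}$ with $c$ large, and Anastos~\cite{Ana} extended it to $c\ge20$.

\paragraph{Hamiltonicity.}
A \emph{$j$-spider} in a graph consists of a vertex, the \emph{centre}, and three of its neighbours, the \emph{legs}, each of degree at most $j$. A graph with a $2$-spider is not Hamiltonian. If $\alpha\ge1/3$, the adversary may delete an edge at a vertex of degree three, and so $3$-spiders become dangerous too. Accordingly, set
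\[
j(\alpha)=\begin{cases}2,&\text{if }0\le\alpha<1/3,\\ 3,&\text{if }1/3\le\alpha<1/2.\end{cases}
\]
Let $\loss_\alpha(G)$ be the maximum, over all $\alpha$-remainders $H$ of $G$, of the number of vertices missed by a longest cycle of $H$.

\begin{theorem}\label{thm:cores}
A.a.s.\ the following holds for every $m$, every $k\ge2$ such that $G_m^{(k)}$ is non-empty, and every admissible $\alpha$. The graph $G_m^{(k)}$ is $\alpha$-resilient if and only if it has no $j(\alpha)$-spider. Moreover, if $m\ge\frac17n\log n$, then $\loss_\alpha(G_m^{(k)})$ equals the number of its $j(\alpha)$-spiders.
\end{theorem}

In particular, for $k\ge4$ the $k$-core is $\alpha$-resilient for every admissible $\alpha$, and so is the $3$-core if $\alpha<1/3$. Montgomery~\cite{Mon} proved that for $k\ge k_0(\eps)$ every non-empty $k$-core is $(1/2-\eps)$-resilient and not $(1/2+\eps)$-resilient. For Hamiltonicity of cores without an adversary, see~\cite{KLS,AnaPack}. In the remaining cases we determine the loss.

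\begin{theorem}\label{thm:loss}
Fix $2\le k\le j\le3$. Let $m=m(n)\gg n$, let $\alpha=\alpha(n)$ be admissible with $j(\alpha)=j$, and put
\[
d=\frac{2m}{n-1},\qquad \mu=\frac{n\,d^{3j}e^{-3d}}{6\,((j-1)!)^3}.
\]
If $\mu\to\infty$, then a.a.s.\ $\loss_\alpha(G_m^{(k)})=(1+o(1))\mu$. If $\mu\to\lambda<\infty$, then $\loss_\alpha(G_m^{(k)})$ converges in distribution to a Poisson variable with mean $\lambda$.
\end{theorem}

The point where the loss drops to zero gives the sharp form of~\eqref{eq:NST}.

\begin{corollary}\label{cor:threshold}
Fix $2\le k\le j\le3$, and let $m_0=\frac n6(\log n+3j\log\log n+c_n)$.
\begin{enumerate}[(i)]
\item If $c_n\to c\in\mathbb R$ and $\alpha$ is admissible for $m_0$ with $j(\alpha)=j$, then the probability that $G_{m_0}^{(k)}$ is $\alpha$-resilient tends to $\exp(-e^{-c}/a_j)$, where $a_2=4374$ and $a_3=944784$.
\item If $c_n\to\infty$, then a.a.s.\ $G_m^{(k)}$ is $\alpha$-resilient for all $m\ge m_0$ and all admissible $\alpha$ with $j(\alpha)=j$.
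\end{enumerate}
\end{corollary}

\L uczak~\cite{Luc} showed that the $2$-core is Hamiltonian from $\frac n6(\log n+6\log\log n+\omega(1))$ edges on. Thus the $2$-core, unlike the whole graph, does not acquire its full resilience together with Hamiltonicity. If $m=\frac n6(\log n+\beta\log\log n)$ with $6<\beta<9$, it is a.a.s.\ $\alpha$-resilient for every $\alpha<1/3$ but not for $\alpha=1/3$.

Our constant $C$ is large, and we prove nothing for $m<4C^2n$. Nor do we prove a lower bound matching the term $C\sqrt{n/m}$. The computer-assisted result of Minzer, Sah, and Sawhney~\cite{MSS} on friendly bisections shows that it has the right order for $G_{n,1/2}$.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} shows that the vertices of small degree can be confined to small clusters, each spanning at most one cycle. In Section~\ref{sec:long} we show that any system of paths through these clusters extends to one cycle through the rest of the graph, and deduce Theorem~\ref{thm:long}. In Section~\ref{sec:ham} we decide which clusters can be covered by paths, and prove the other results.

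\section{Preliminaries}\label{sec:prelim}

We write $\deg_G(v,X)$ for the number of neighbours of $v$ in $X$, and $e_G(X,Y)=\sum_{v\in X}\deg_G(v,Y)$. A \emph{linear forest} $M$ is the edge set of a union of vertex-disjoint paths. Its vertex set is $V(M)$, and its \emph{ends} are the vertices lying in exactly one of its edges. Logarithms are natural, and $n$ is always sufficiently large.

Give each pair $e\in\binom{[n]}2$ an independent uniform \emph{label} $\ell_e\in[0,1]$. The pairs with label at most $p$ form a graph $G(p)\sim G_{n,p}$, and we take $G_m$ to consist of the $m$ pairs with the smallest labels. When discussing $G_m$ we always write $d=2m/(n-1)$.

We use two tail bounds. The first is standard (see, e.g.,~\cite[Chapter~2]{JLR}).

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
If $X$ is a sum of independent random variables with values in $[0,b]$, then $\Pr[X\le\E X-s]\le\exp(-s^2/(2b\,\E X))$ for every $s>0$.
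\end{lemma}

\begin{lemma}[Boucheron, Lugosi, and Massart~\cite{BLM}]\label{lem:BLM}
Let $(\xi_e)$ be finitely many independent $\{0,1\}$-valued random variables, let $\mathcal C$ be a finite non-empty set of vectors with entries in $[0,1]$, and let $Z=\max_{c\in\mathcal C}\sum_ec_e\xi_e$. Then for every $s>0$,
\[
\Pr[Z\ge\E Z+s]\le\exp\Big(-\frac{s^2}{2\E Z+2s/3}\Big).
\]
\end{lemma}

This is a case of their inequality for self-bounding functions: if $c$ attains the maximum, then setting $\xi_e$ to zero lowers $Z$ by at most $c_e\xi_e$. It includes the upper Chernoff bound.

\subsection{Tiny and atypical vertices}

As in~\cite{NST}, we handle many steps of the process at once by placing them between two binomial random graphs. Given $x$, let $G^-=G(x/n)$ and $G^+=G(1.1x/n)$. Let $N[S]$ denote the union of $S$ and its neighbourhood in $G^+$.

\begin{definition}
A vertex is \emph{atypical} if its degree in $G^-$ is less than $x/2$, and \emph{tiny} if this degree is at most $6$. Start with the set $R$ of atypical vertices. As long as some vertex outside $R$ has at least five $G^+$-neighbours in $N[R]$, add the smallest such vertex to $R$. From now on $R$ denotes the final set.
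\end{definition}

This is a variant of the construction of the strong core in~\cite{AF,Ana}. It ensures that
\begin{equation}\label{eq:outside}
\text{each $v\notin R$ has degree at least $x/2$ in $G^-$ and at most four $G^+$-neighbours in $N[R]$.}
\end{equation}

Call two vertices \emph{close} if their distance in $G^+$ is at most two. The \emph{clusters} of a vertex set are its components under this relation; unless stated otherwise, we mean the clusters of $R$. For a cluster $Q$, let $G_Q^+$ be the graph on $N[Q]$ formed by the edges of $G^+$ that meet $Q$. These graphs are connected and pairwise vertex-disjoint. A cluster is \emph{heavy} if it contains at least four tiny vertices, and \emph{light} otherwise.

\begin{lemma}\label{lem:clusters}
There is a constant $x_0$ such that for $x_0\le x\le100\log n$ there is an event $\cE_x$, of probability at least $1-n^{-1/3}$, with the following properties.
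\begin{enumerate}[(i)]
\item On $\cE_x$ we have $|R|\le2n/x$.
\item On $\cE_x$ each $G_Q^+$ contains at most one cycle, and such a cycle has length at most $\log n$.
\item The probability that $\cE_x$ holds and some $G_Q^+$ contains a cycle is at most $e^{-x/40}$.
\item $\E\big[\mathbf 1_{\cE_x}\sum_{Q\text{ heavy}}|Q|^3\big]\le ne^{-3.9x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All estimates below hold once $x_0$ is large. Let $V_0$ be a set of at most $n/x+1$ vertices. For $u\in V_0$, the variables $\deg_{G^-}(u,[n]\setminus V_0)$ are independent of each other and of the labels inside $V_0$. Each is binomial with mean in $[x-2,x]$. So it is less than $x/2$ with probability at most $e^{-x/10}$, and at most $6$ with probability at most $x^7e^{-x}$.

The graph $K_n$ has at most $\binom nvv^{v-2}v^{2i}$ connected subgraphs with $v$ vertices and $v-1+i$ edges, and there are at most $3^v$ ways to mark two disjoint vertex subsets in each. Let $i\in\{0,1,2\}$ and $v\le n/x$. Then the expected number of such subgraphs of $G^+$ containing $a$ tiny and $b$ further atypical vertices is at most
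\begin{equation}\label{eq:count}
n^{1-i}\,x^{3v}\,(x^7e^{-x})^a\,e^{-bx/10}.
\end{equation}

Put $L=\lceil100\log n/x\rceil\le200\log n/x$. Let $\cE_x$ be the event that
\begin{enumerate}[label=(E\arabic*),leftmargin=3.5em]
\item no subgraph of $G^+$ on at most $6L$ vertices has more edges than vertices,
\item no tree in $G^+$ on at most $4L$ vertices contains $L/2$ or more atypical vertices, and
\item there are at most $n/x$ atypical vertices.
\end{enumerate}
By~\eqref{eq:count}, (E1) fails with probability at most $2x^{18L}/n\le n^{-1/2}$, and (E2) with probability at most $2nx^{12L}e^{-xL/20}\le2n^{-3}$. With $s=\lceil n/x\rceil$, (E3) fails with probability at most $\binom nse^{-xs/10}\le e^{-s}$. Thus $\cE_x$ has the required probability. Assume that it holds.

We shall repeatedly use that a set $Q$ which is connected under closeness lies in a tree of $G^+$ with fewer than $2|Q|$ vertices.

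\begin{claim}
At every stage of the construction of $R$, each cluster of the current set has at most $L$ vertices, and at least half of them are atypical.
\end{claim}

\begin{proof}
We first show that the bound $|Q|\le L$ implies the second assertion for $Q$. Let $u\in Q$ be a vertex which is not atypical. When $u$ was added, there were five paths of length one or two, with distinct first edges, from $u$ to vertices already in the set. These paths end in $Q$. The union of all such paths, over all $u$, has at most $6L$ vertices. By (E1) it has an orientation with all outdegrees at most one.

At each $u$, at least four of the five first edges point towards $u$. If the first edge of a path points towards $u$, then so does its second edge, if there is one, as the middle vertex has outdegree at most one. So $u$ is the end of at least four directed paths of length one or two which start in $Q$. Each vertex starts at most two such paths. Hence at most $|Q|/2$ vertices of $Q$ are not atypical.

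We prove the size bound by induction. Initially, a cluster with more than $L$ vertices would have a subset of $L$ atypical vertices connected under closeness, contradicting (E2). Suppose that adding a vertex $u$ creates a cluster with more than $L$ vertices. It consists of $u$ and some old clusters, each of size at most $L$ and each containing a vertex close to $u$. Choose some of these old clusters with total size in $[L,2L)$. Together with $u$ they lie in a tree on at most $4L$ vertices. By induction this tree has at least $L/2$ atypical vertices, again contradicting (E2).
\end{proof}

The claim and (E3) give (i). The vertices of $G_Q^+$ outside $Q$ form an independent set in $G_Q^+$. Hence every cycle in it has length at most $2|Q|\le2L\le\log n$. If $G_Q^+$ had two cycles, it would have a subgraph of minimum degree at least two with exactly one more edge than vertices. If $b$ of its vertices lie outside $Q$, then $2b\le|Q|+b+1$. So it has at most $2L+1$ vertices, contradicting (E1). This proves (ii).

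If $G_Q^+$ contains a cycle, then $Q$ lies in a connected unicyclic subgraph of $G^+$ with $v\le4|Q|$ vertices, of which at least $v/8$ are atypical. Thus (iii) follows from~\eqref{eq:count} and $\sum_{v\ge3}x^{3v}e^{-xv/80}\le e^{-x/40}$.

Finally, a heavy cluster $Q$ lies in a tree in $G_Q^+$ with $|Q|\le v\le2|Q|$ vertices. This tree contains four tiny and at least $v/4-4$ further atypical vertices, and different clusters give different trees. So the expectation in (iv) is at most
\[
\sum_{v\ge4}v^3\,n\,x^{3v+28}\,e^{-4x}\,e^{-\max\{0,\,v/4-4\}x/10}\le ne^{-3.9x}.\qedhere
\]
\end{proof}

\subsection{Properties of the random graph process}

If $p=m/\binom n2=d/n$, then $m$ is the most likely number of edges of $G(p)$, so $\Pr[e(G(p))=m]\ge n^{-2}$. A union bound over $m$ gives the following.

\begin{lemma}\label{lem:transfer}
If for each $m$ in some range a property fails for $G(d/n)$ with probability $O(n^{-7})$, uniformly in $m$, then a.a.s.\ it holds for $G_m$ for all $m$ in this range.
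\end{lemma}

If $3x_0\le d\le100\log n$, the \emph{scale} of $m$ is the largest power $x$ of $1.05$ with $x\le d/1.01$. Thus $1.01x\le d\le1.07x$, and there are $O(\log\log n)$ scales. When we speak of $R$ or of clusters in connection with $G_m$, they are defined using the scale of $m$.

A \emph{$j$-tree} is a tree consisting of a centre, three legs adjacent to it, and $j-1$ leaves attached to each leg. It has $3j+1$ vertices and $3j$ edges.

\begin{lemma}\label{lem:process}
Let $\omega\to\infty$. A.a.s.\ $\delta(G_m)\ge d/2$ whenever $d>100\log n$, and the following hold for every $m$ with $3x_0\le d\le100\log n$.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3.5em]
\item $G^-\subseteq G_m\subseteq G^+$, and $\cE_x$ holds.
\item If $m\ge\omega n$, then every $G_Q^+$ is a tree.
\item If $m\ge\frac17n\log n$, then every $G_Q^+$ is a tree and every cluster is light.
\item If $m<\frac17n\log n$ and $j\in\{2,3\}$, then $G_m$ has a $j$-spider whose legs have degree exactly $j$ and have all their neighbours in $G_m^{(9)}$.
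\end{enumerate}
\end{lemma}

\begin{proof}
If $d>100\log n$, a given vertex of $G(d/n)$ has degree less than $d/2$ with probability at most $e^{-d/10}\le n^{-10}$, so Lemma~\ref{lem:transfer} applies. Property (P1) follows from Chernoff bounds for $e(G^\pm)$, Lemma~\ref{lem:clusters}, and a union bound over the scales. For (P2), sum the bound in Lemma~\ref{lem:clusters}(iii) over the scales $x\ge\omega$. In (P3) we have $x\ge0.26\log n$, so $ne^{-3.9x}\le n^{-0.01}$, and parts (iii) and (iv) of that lemma apply.

For (P4), fix $j$ and a scale $x\le\frac27\log n$. Expose the labels inside a set $V'$ of $\lceil n/2\rceil$ vertices, and apply Lemma~\ref{lem:clusters}(i) and~\eqref{eq:outside} within $V'$. With probability $1-O(n^{-1/3})$ we get a set $B\subseteq V'$ with $|B|\ge n/4$ and $\delta(G^-[B])\ge9$.

Consider the $\Theta(n^{3j+1})$ $j$-trees with legs outside $V'$ and all other vertices in $B$. Call such a tree \emph{successful} if it lies in $G^-$ and no other edge of $G^+$ meets its legs. This depends only on unexposed labels. The expected number of successful trees is $\nu=\Omega(ne^{-3.3x})=\Omega(n^{0.05})$.

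For two vertex-disjoint trees, the probability that both are successful is $1+O(x/n)$ times the product of their probabilities. Given that one tree $T$ is successful, the expected number of successful trees meeting it is $O(x^9)$. Indeed, a tree which meets $T$ and has $a\le9$ vertices outside $T$ has at least $a$ edges outside $T$. The variance is therefore $O(\nu^2x/n+\nu x^9)$, and by Chebyshev's inequality a successful tree exists with probability $1-O(n^{-0.04})$. It provides the required spider in every graph between $G^-$ and $G^+$. A union bound over the scales completes the proof.
\end{proof}

\section{Long cycles}\label{sec:long}

The main step in the proof of Theorem~\ref{thm:long} is a Dirac-type result with prescribed paths, valid already at constant average degree.

\begin{proposition}\label{prop:main}
There is an absolute constant $\Lambda$ such that if $d=np\ge\Lambda$, then $G=G(p)$ has the following property with probability $1-O(n^{-7})$. Let $H$ be a subgraph of $G$ with vertex set $W\ne\varnothing$, let $M$ be a linear forest in $H$ with $|M|\le n/\sqrt d$, and let $U=W\setminus V(M)$. Suppose that every $v\in W$ lying in at most one edge of $M$ satisfies
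\begin{equation}\label{eq:degree}
\deg_H(v,U)\ge\max\Big\{\frac d{10},\ \frac12\deg_G(v,W)+\Lambda\sqrt d\Big\}.
\end{equation}
Then $H$ has a Hamilton cycle containing $M$.
\end{proposition}

\paragraph{Proof overview.}
We grow a sparse graph $\Gamma\subseteq H$, and keep track of the least number $t$ of further pairs needed to complete a Hamilton cycle through $M$. P\'osa rotations~\cite{Posa} give $\Omega(n^2)$ Hamilton paths with different pairs of ends. Each can be closed by two crossing edges, as in the proof of Dirac's theorem. We show that $H$ contains such edges, which lowers $t$. The use of two-edge boosters comes from Montgomery~\cite{Mon}, and the union bound over all sparse graphs $\Gamma$ from~\cite{BKS,LS,Mon}.

Two further ideas give the error term $\Lambda\sqrt d$. First, the largest set of edges containing no booster is a self-bounding quantity, so it can be controlled with failure probability $e^{-\Omega(n)}$. Second, a plain union bound over $\Gamma$ would cost $e^{\Theta(n\log d)}$. However, the adversary does not see the labels, and while $t$ is large we can find boosters with small labels. Weighting the union bound by the labels reduces its cost to $e^{O(n)}$.

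\subsection{States and boosters}

Let $\Lambda$ be a sufficiently large constant and fix $p$ with $d=np\ge\Lambda$.

\begin{definition}
A \emph{state} is a triple $(W,M,\Gamma)$, where $W\subseteq[n]$ has size $w\ge3$, $M\subseteq\Gamma\subseteq\binom W2$, and $M$ is a linear forest. A Hamilton path or cycle of the complete graph on $W$ is \emph{feasible} if it contains $M$. Its edges outside $\Gamma$ are its \emph{gaps}. Let $t=t(W,M,\Gamma)$ be the least number of gaps in a feasible cycle.
\end{definition}

Consider a state with $t\ge1$. Every feasible path has at least $t-1$ gaps, and some feasible path has exactly $t-1$. Let $J$ be the graph on $W$ in which $ab$ is an edge if $a$ and $b$ are the ends of a feasible path with $t-1$ gaps. For each $ab\in E(J)$ fix such a path $P_{ab}$, by a rule depending only on the state.

An \emph{arc} is an ordered pair $(a,u)$ of distinct vertices of $W$. It \emph{lies on} the pair $au$, and its \emph{weight} is $\deg_J(a)$. If $P_{ab}=v_1\dots v_w$ with $v_1=a$ and $v_w=b$, then each edge $v_iv_{i+1}$ defines a \emph{link}
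\[
\{(a,v_{i+1}),\,(b,v_i)\}.
\]
The link is \emph{open} if $v_iv_{i+1}$ is a gap, and \emph{closed} otherwise. There are exactly $(w-t)e(J)$ closed links. An arc $(a,u)$ belongs to exactly one link for each neighbour of $a$ in $J$, so its weight is the number of links containing it. A set of arcs is \emph{booster-free} if it contains no link and meets no open link.

\begin{lemma}\label{lem:boost}
Let $A$ be a set of arcs $(a,u)$ with $u\notin V(M)$. If $A$ is not booster-free, then $t$ can be decreased by adding to $\Gamma$ at most two pairs on which arcs of $A$ lie.
\end{lemma}

\begin{proof}
Take a link $\{(a,v_{i+1}),(b,v_i)\}$ which is contained in $A$, or is open and meets $A$. One of $v_i,v_{i+1}$ is outside $V(M)$, so $v_iv_{i+1}\notin M$. Replacing this edge of $P_{ab}$ by $av_{i+1}$ and $bv_i$ gives a feasible cycle. If both arcs are in $A$, add both pairs to $\Gamma$, and the cycle has at most $t-1$ gaps. If the link is open, add a pair carrying its arc in $A$, and the cycle has at most $(t-2)+1$ gaps.
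\end{proof}

\begin{lemma}\label{lem:free}
Fix a state with $t\ge1$, and let $1/n\le q\le1$. With probability at least $1-e^{-\sqrt\Lambda\,n/2}$, every booster-free set of arcs lying on edges of $G(q)$ has total weight at most
\begin{equation}\label{eq:free}
q(w-t)\,e(J)+3\sqrt\Lambda\,n^2\sqrt{nq}.
\end{equation}
\end{lemma}

\begin{proof}
Call an arc \emph{present} if it lies on an edge of $G(q)$. Let $Y$ be the largest weight of a booster-free set of present arcs. For an arc $z$, let $D_z\le n$ be the number of closed links containing $z$, and let $D'_z$ be the number of these whose other arc is present. Let $I$ be the number of closed links with both arcs present.

If $A$ is a booster-free set of present arcs, then each $z\in A$ has weight $D_z$, and $\sum_{z\in A}D'_z\le I$. Hence
\[
qY\le I+\sum_{z\text{ present}}|D'_z-qD_z|.
\]
As $w\ge3$, the two arcs of a link lie on different pairs. So $\E I=q^2(w-t)e(J)$, and $D'_z$ is independent of whether $z$ is present. The arcs linked to $z$ are distinct, and at most two lie on any one pair. Thus $D'_z$ has mean $qD_z$ and variance at most $2qn$. Taking expectations and dividing by $q$ gives
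\[
\E Y\le q(w-t)e(J)+n^2\sqrt{2nq}.
\]

Subsets of booster-free sets are booster-free, and each pair carries weight at most $2n$. Therefore $Z=Y/(2n)$ has the form required in Lemma~\ref{lem:BLM}, with $\E Z\le qn^2/2$. Apply that lemma with $s=\sqrt\Lambda\,n\sqrt{nq}$. Since $nq\ge1$, the exponent is at least $\Lambda n/(1+\sqrt\Lambda)\ge\sqrt\Lambda\,n/2$. Finally, $\E Y+2ns$ is at most the quantity in~\eqref{eq:free}.
\end{proof}

For $1\le t\le n$ put
\[
q_t=\min\{p,\ \Lambda^2n/t^2\},
\]
and note that $nq_t\ge1$. A state with $t\ge1$ is \emph{bad} if some booster-free set of arcs, lying on edges of $G(q_t)$ outside $\Gamma$, has weight exceeding~\eqref{eq:free} with $q=q_t$. A state is \emph{cheap} if $\sum_{e\in\Gamma}\log(1+n\ell_e)\le5n\log\Lambda$.

\begin{lemma}\label{lem:cheap}
With probability at least $1-e^{-n}$, no state is both cheap and bad.
\end{lemma}

\begin{proof}
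Since $\E(1+n\ell_e)^{-2}\le1/n$, Markov's inequality applied to $\prod_{e\in\Gamma}(1+n\ell_e)^{-2}$ shows that a given state is cheap with probability at most $\Lambda^{10n}n^{-|\Gamma|}$. Being bad depends only on the labels outside $\Gamma$, and has probability at most $e^{-\sqrt\Lambda\,n/2}$ by Lemma~\ref{lem:free}. There are at most $2^n$ choices of $W$ and, given $\Gamma$, at most $2^{|\Gamma|}$ choices of $M$. So the probability that some state is cheap and bad is at most
\[
\Lambda^{10n}e^{-\sqrt\Lambda\,n/2}\,2^n\,(1+2/n)^{\binom n2}\le e^{-n}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Define $\gamma>0$ by $500^{10}\gamma^7=1/2$. Call a set of pairs \emph{dense} if, for some $1\le s\le\gamma n$, it consists of $10s$ pairs covering at most $3s$ vertices. With probability $1-O(n^{-7})$ the graph $G$ has the following properties.
\begin{enumerate}[label=(G\arabic*),leftmargin=3.5em]
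\item $e(G)\le pn^2$, and $e_G(X,Y)\ge p|X||Y|-5n\sqrt d$ for all $X,Y\subseteq[n]$.
\item $\sum_F(250/d)^{|F|}\le1/10$, where $F$ runs over the dense subsets of $E(G)$.
\item Conditionally on $G$, the probability that some state is cheap and bad is at most $1/10$.
\end{enumerate}
The first part of (G1) is a Chernoff bound. For the second, $e_G(X,Y)$ has mean between $p|X||Y|-d$ and $pn^2$. By Lemma~\ref{lem:chernoff} with $b=2$, it falls $4n\sqrt d$ below its mean with probability at most $e^{-4n}$, and there are $4^n$ choices of $X,Y$. The sum in (G2) has expectation at most
\[
\sum_{s\le\gamma n}\binom n{3s}\binom{\binom{3s}2}{10s}\Big(\frac{250}n\Big)^{10s}\le\sum_{s\le\gamma n}\big(500^{10}(s/n)^7\big)^s=O(n^{-7}).
\]
So (G2) follows from Markov's inequality, as does (G3) by Lemma~\ref{lem:cheap}.

Fix a graph $G$ with these properties, and fix $H$ and $M$ as in the proposition. Conditionally on $G$, the labels of its edges are independent and uniform on $[0,p]$. We first choose suitable labels.

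Orient the edges of $H[U]$ so that indegree and outdegree differ by at most one at every vertex. Orient the edges of $H$ between the ends of $M$ and $U$ towards $U$. By~\eqref{eq:degree}, every vertex lying in at most one edge of $M$ now has at least $(d/10-1)/2\ge d/25$ outgoing edges, all leading to $U$. Let each such vertex select its ten outgoing edges with the smallest labels, and let $\Gamma_0$ be the set of selected edges. With positive probability all of the following hold.
\begin{enumerate}[label=(L\arabic*),leftmargin=3.5em]
\item No state is both cheap and bad.
\item $\Gamma_0$ has no dense subset.
\item $\sum_{e\in\Gamma_0}n\ell_e\le25000n$.
\item $e_{H\cap G(q)}(X,U)\ge(q/p)\,e_H(X,U)-4n\sqrt{nq}$ for all $X\subseteq W$ and $q\in\{q_1,\dots,q_n\}$.
\end{enumerate}
Indeed, (L1) fails with probability at most $1/10$ by (G3). The vertices select independent, uniformly random sets of ten outgoing edges. So $\Pr[F\subseteq\Gamma_0]\le(250/d)^{|F|}$ for every $F$, and (L2) fails with probability at most $1/10$ by (G2). The $i$th smallest of $D\ge d/25$ labels has mean $ip/(D+1)\le250/n$ for $i\le10$, so (L3) fails with probability at most $1/10$. In (L4) the left-hand side has mean $(q/p)e_H(X,U)\le2qn^2$. By Lemma~\ref{lem:chernoff}, (L4) fails with probability at most $n2^ne^{-2n}$. Fix labels satisfying (L1)--(L4).

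Start with $\Gamma=M\cup\Gamma_0$. We show that, as long as $t=t(W,M,\Gamma)\ge1$, we can decrease $t$ by adding to $\Gamma$ at most two edges of $H\cap G(q_t)$. When $t$ reaches zero, $\Gamma\subseteq E(H)$ contains the required cycle.

Each value of $t$ occurs at most once. So at every stage $|\Gamma|\le13n$, and
\[
\sum_{e\in\Gamma}\log(1+n\ell_e)\le|M|\log(1+d)+25000n+2\sum_{t=1}^n\log\frac{2\Lambda^2n^2}{t^2}\le5n\log\Lambda.
\]
Here we used $\log(1+d)\le\sqrt d$ and $n^n/n!\le e^n$. Thus the current state is cheap, and by (L1) it is not bad.

\begin{claim}
$e(J)\ge\gamma^2n^2/2$.
\end{claim}

\begin{proof}
As $J$ has an edge, it suffices to show that $\deg_J(a)>\gamma n$ whenever $ab\in E(J)$. Start with the path $P=P_{ab}$ and keep the end $a$ fixed. Suppose the current path has other end $y$, and $yu$ is an edge selected by $y$. Let $u'$ be the neighbour of $u$ on this path in the direction of $y$. A \emph{rotation with pivot $u$} replaces $uu'$ by $uy$ and gives a path ending in $u'$; if $u'=y$, nothing changes. Since $u\in U$ and $uy\in\Gamma$, the new path is feasible and has no more gaps than the old one. Let $S\ni b$ be the set of ends obtained by sequences of rotations. Then $S\subseteq N_J(a)$, and every vertex of $S$ has selected ten edges.

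Suppose $y\in S$ selected $yu$ and $u\notin S$. Take a sequence of rotations leading to $y$, followed by the rotation with pivot $u$. As $u\notin S$, the path edges at $u$ change only when $u$ is the pivot. So the first rotation with pivot $u$ produces an end which is a neighbour of $u$ on $P$. Hence $u\in N_P(S)$.

It follows that $S\cup N_P(S)$, which has at most $3|S|$ vertices, spans $10|S|$ edges of $\Gamma_0$. By (L2), $|S|>\gamma n$.
\end{proof}

Put $q=q_t$. Let $A$ be the set of arcs $(a,u)$ with $u\in U$ which lie on edges of $H\cap G(q)$ outside $\Gamma$. For $1\le i\le n$ let $X_i=\{a:\deg_J(a)\ge i\}$. The vertices of $X_i$ are ends of feasible paths, so they satisfy~\eqref{eq:degree}. By (G1),
\[
e_H(X_i,U)\ge|X_i|\big(pw/2+\Lambda\sqrt d\big)-3n\sqrt d.
\]
We have $(q/p)\sqrt d\le\sqrt{nq}$ and $2|\Gamma|\le26n\sqrt{nq}$. So by (L4), the number of arcs of $A$ starting in $X_i$ is at least
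\[
|X_i|\big(qw/2+\Lambda\sqrt d\,q/p\big)-33n\sqrt{nq}.
\]
Summing over $i$, the weight of $A$ is at least $\big(qw+2\Lambda\sqrt d\,q/p\big)e(J)-33n^2\sqrt{nq}$. If $A$ were booster-free, then comparison with~\eqref{eq:free} would give
\begin{equation}\label{eq:final}
\big(qt+2\Lambda\sqrt d\,q/p\big)\,e(J)\le\big(33+3\sqrt\Lambda\big)n^2\sqrt{nq}.
\end{equation}
If $q=p$, then $\Lambda\sqrt d\,q/p=\Lambda\sqrt{nq}$. Otherwise $q=\Lambda^2n/t^2$, and $qt=\Lambda\sqrt{nq}$. In both cases the left-hand side of~\eqref{eq:final} is at least $\frac12\gamma^2\Lambda n^2\sqrt{nq}$, a contradiction for large $\Lambda$. So $A$ is not booster-free, and Lemma~\ref{lem:boost} supplies the required edges. \qed

\subsection{Proof of Theorem~\ref{thm:long}}

Choose $C$ large in terms of $\Lambda$ and $x_0$. If $\alpha$ is admissible for $m$, then $d\ge8C^2$ and $1-\alpha\ge1/2+C/\sqrt d$. By Lemma~\ref{lem:transfer}, a.a.s.\ every $G_m$ with $d\ge\Lambda$ has the property in Proposition~\ref{prop:main}. From now on we assume this, as well as the conclusions of Lemma~\ref{lem:process}.

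A \emph{cover} in $H$ is a linear forest in $H$ all of whose edges meet $R$ and none of whose ends lies in $R$.

\begin{lemma}\label{lem:glue}
Let $K=G_m^{(k)}$ be non-empty, let $\alpha$ be admissible, and let $H$ be an $\alpha$-remainder of $K$.
\begin{enumerate}[(i)]
\item If $k\ge d/3$ or $d>100\log n$, then $\delta(K)\ge d/3$ and $H$ is Hamiltonian.
\item Otherwise, $G_m-R$ has minimum degree at least $d/3$ and is contained in $K$. For every cover $M$ in $H$ there is a cycle in $H$ with vertex set $([n]\setminus R)\cup V(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\deg_K(v)\ge d/3$, then
\begin{equation}\label{eq:slack}
\deg_H(v)-4\ge\tfrac12\deg_K(v)+\tfrac13C\sqrt d-4\ge\max\big\{d/10,\ \tfrac12\deg_K(v)+\Lambda\sqrt d\big\}.
\end{equation}
In case (i), either $\delta(K)\ge k\ge d/3$, or $k<d/3$ and $K=G_m$ has minimum degree at least $d/2$. Apply Proposition~\ref{prop:main} with $M=\varnothing$.

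In case (ii), \eqref{eq:outside} gives $\delta(G_m-R)\ge x/2-4\ge d/3>k$. Let $W=([n]\setminus R)\cup V(M)$ and $U=W\setminus V(M)$. We have $|M|\le2|R|\le4n/x\le n/\sqrt d$. A vertex $v\in W$ lying in at most one edge of $M$ is outside $R$. Since $U\supseteq[n]\setminus N[R]$, it has $\deg_H(v,U)\ge\deg_H(v)-4$. Also $\deg_{G_m}(v,W)\le\deg_K(v)$, as $K$ is an induced subgraph containing $W$. By~\eqref{eq:slack}, Proposition~\ref{prop:main} applies to $H[W]$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We may assume that we are in case (ii) of Lemma~\ref{lem:glue}. Let $M$ consist of those edges of the given cycles which meet $R$. A cycle contained in $M$ would lie in a single graph $G_Q^+$. This is excluded by Lemma~\ref{lem:clusters}(ii) if all the given cycles are longer than $\log n$, and by (P2) if $m\ge\omega n$. So $M$ is a linear forest. Each vertex of $R$ on one of the given cycles lies in two edges of $M$. Hence $M$ is a cover, and the cycle from Lemma~\ref{lem:glue}(ii) contains all the required vertices.
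\end{proof}

\section{Hamiltonicity}\label{sec:ham}

By Lemma~\ref{lem:glue}, it remains to construct covers, which we do one cluster at a time. Throughout this section $K=G_m^{(k)}$ with $k\ge2$, the value $\alpha$ is admissible, and $j=j(\alpha)$. In any $\alpha$-remainder $H$ of $K$,
\begin{equation}\label{eq:keep}
\delta(H)\ge2,\qquad\text{and}\qquad\deg_H(v)\ge3\ \text{ whenever }\deg_K(v)>j.
\end{equation}
For a cluster $Q$ we write $H_Q=H\cap G_Q^+$.

\subsection{Covering the clusters}

\begin{lemma}\label{lem:forest}
Let $T$ be a forest, let $S$ be a set of vertices of degree at least two in $T$, and let $X$ be the set of vertices of $S$ of degree exactly two. Suppose that each component of $T$ contains at most three vertices of $X$, and that no vertex has three neighbours in $X$. Then $T$ has a subgraph of maximum degree at most two in which every vertex of $S$ has degree two.
\end{lemma}

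\begin{proof}
We may assume that $T$ is a tree. Choose a root such that each component left by deleting the root contains at most one vertex of $X$. If $|X|=3$, take the vertex common to the three paths between them. If $|X|\in\{1,2\}$, take a vertex of $X$, and if $X$ is empty, take any vertex. The root has at most two children in $X$, and every other vertex has at most one.

Process the vertices from the root downwards. At a vertex $v$, first select all edges to children in $X$. At most two edges at $v$ are now selected. If $v\in S$, select further edges to children until there are exactly two. This is possible: either $v$ has at least two children, or $v\in X$ has one child and the edge to its parent has been selected.
\end{proof}

Now let $k\le j$ and $d\le100\log n$, and let $Q$ be a light cluster. A vertex of $Q$ which is not tiny has at least seven neighbours in $G_m$. They all lie in $Q$ or outside $R$, and at most three are tiny. So the non-tiny vertices of $Q$, together with $[n]\setminus R$, induce a subgraph of $G_m$ of minimum degree at least four. Consequently,
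\begin{equation}\label{eq:light}
\text{every non-tiny vertex of $N[Q]$ lies in $K$ and has degree at least four in $K$.}
\end{equation}

The legs of a $j$-spider of $K$ or of $G_m$ lie in $R$, by Lemma~\ref{lem:glue}(ii), and they are close to each other. So they belong to one cluster, and we say that the spider is \emph{at} this cluster. If the cluster $Q$ is light, then by~\eqref{eq:light} the legs are exactly its tiny vertices. If, moreover, the legs have degree at least $k$ in $G_m$, then all of $N[Q]$ lies in $K$. Thus, at a light cluster,
\begin{equation}\label{eq:same}
\text{the $j$-spiders of $K$ are exactly the $j$-spiders of $G_m$ whose legs have degree at least $k$.}
\end{equation}
If $G_Q^+$ is a tree, there is at most one such spider, because the legs determine the centre.

\begin{lemma}\label{lem:loss}
Let $k\le j$ and $d\le100\log n$, and suppose that every $G_Q^+$ is a tree. Let $s$ be the number of $j$-spiders of $K$ at light clusters. Then
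\[
s\le\loss_\alpha(K)\le s+\sum_{Q\text{ heavy}}|Q|.
\]
\end{lemma}

\begin{proof}
For the lower bound, consider each of the $s$ spiders. At each leg of degree three, delete one edge not leading to the centre. Such legs exist only if $\alpha\ge1/3$. As the graphs $G_Q^+$ are disjoint trees, the other endpoints of the deleted edges are distinct and are not legs. By~\eqref{eq:light} they have degree at least four in $K$. So we obtain an $\alpha$-remainder in which every leg has degree two and is adjacent to its centre. Every cycle in it misses a leg of each of the $s$ spiders.

For the upper bound, let $H$ be an $\alpha$-remainder and $Q$ a light cluster. Put $S=Q\cap V(K)$, and let $X$ be the set of vertices of $S$ of degree two in $H$. By~\eqref{eq:keep} and~\eqref{eq:light}, the vertices of $X$ are tiny, so $|X|\le3$. If no vertex has three $H$-neighbours in $X$, then Lemma~\ref{lem:forest} applied to $H_Q$ gives a cover containing $S$.

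Otherwise $X$ is the set of legs of a $j$-spider of $K$, with centre $c$. Choose $z\in X$, and let $y$ be its other neighbour in $H$. Neither $c$ nor $y$ is tiny, so both have degree at least three in $H$. Hence in $H_Q-z$ all vertices of $S\setminus\{z\}$ have degree at least two. Those of degree exactly two are among $y$, $c$, and the other two legs. The vertex $y$ lies in a different component from the other three, and these three have no common neighbour. So Lemma~\ref{lem:forest} gives a cover containing $S\setminus\{z\}$.

Take the union of these covers over all light clusters and apply Lemma~\ref{lem:glue}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cores}}

In case (i) of Lemma~\ref{lem:glue}, the graph $K$ is $\alpha$-resilient and has no $j$-spider. So assume that we are in case (ii).

Suppose first that $k>j$. Then $K$ has no $j$-spider, and every $\alpha$-remainder $H$ has $\delta(H)\ge3$ by~\eqref{eq:keep}. By Lemma~\ref{lem:clusters}(ii), each $H_Q$ becomes a forest after deleting at most one edge. In this forest all vertices of $Q\cap V(K)$ have degree at least two, and at most two of them have degree exactly two. Lemma~\ref{lem:forest} therefore yields a cover containing $R\cap V(K)$, and $H$ is Hamiltonian by Lemma~\ref{lem:glue}(ii).

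Now let $k\le j$. If $m\ge\frac17n\log n$, then (P3) and Lemma~\ref{lem:loss} show that $\loss_\alpha(K)$ is the number of $j$-spiders of $K$. This gives both assertions.

If $m<\frac17n\log n$, take the spider from (P4). Its legs, together with the $9$-core, induce a graph of minimum degree at least $j\ge k$. So it is a $j$-spider of $K$. If $j=2$, then $K$ is not Hamiltonian. If $j=3$, delete at each leg one edge not leading to the centre. A vertex of the $9$-core loses at most three edges, so the result is a $(1/3)$-remainder of $K$ with a $2$-spider. In both cases $K$ has a $j$-spider and is not $\alpha$-resilient. \qed

\subsection{Proof of Theorem~\ref{thm:loss} and Corollary~\ref{cor:threshold}}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
If $d>100\log n$, then $\mu=o(1)$ and the loss is a.a.s.\ zero. So assume $d\le100\log n$, and recall that $d\to\infty$.

Say that a graph with some vertices marked as legs \emph{occurs} if it is contained in $G_m$ and no other edge of $G_m$ meets its legs. Suppose it has $h=O(1)$ edges and $r=O(1)$ legs. Occurrence requires $h$ pairs to be present and $f=rn+O(1)$ pairs to be absent, so it has probability
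\begin{equation}\label{eq:occurs}
\binom{\binom n2-h-f}{m-h}\Big/\binom{\binom n2}{m}=(1+o(1))\,(d/n)^he^{-rd}.
\end{equation}
Let $Z$ be the number of occurring $j$-trees. As $K_n$ contains $(1+o(1))n^{3j+1}/(6((j-1)!)^3)$ $j$-trees, $\E Z=(1+o(1))\mu$.

Fix $i\ge2$ and consider ordered $i$-tuples of distinct occurring $j$-trees. By~\eqref{eq:occurs}, the vertex-disjoint tuples contribute $(1+o(1))\mu^i$ to their expected number. An occurring tree is determined by its legs, so a connected union of two or more of them has at least four legs. In~\eqref{eq:occurs} summed over all placements, such a component contributes a factor $O(nd^{O(1)}e^{-4d})=o(\mu)$, while a component consisting of a single tree contributes $O(\mu)$. Hence
\[
\E\big[Z(Z-1)\cdots(Z-i+1)\big]=(1+o(1))\mu^i+o(\mu+\mu^{i-1}).
\]
If $\mu\to\infty$, Chebyshev's inequality gives $Z=(1+o(1))\mu$ a.a.s. If $\mu\to\lambda$, the method of moments shows that $Z$ is asymptotically Poisson with mean $\lambda$.

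Let $Z^-$ count the occurring trees obtained from a $j$-tree by deleting at least one leaf, keeping the same three legs. By~\eqref{eq:occurs}, $\E Z^-=O(nd^{3j-1}e^{-3d})=o(\mu)$. By (P2), a.a.s.\ every $G_Q^+$ is a tree. Then, by~\eqref{eq:same}, each occurring $j$-tree with legs in a light cluster gives a $j$-spider of $K$. Conversely, the edges at the legs of a $j$-spider of $K$ at a light cluster form a tree counted by $Z$ or by $Z^-$. A heavy cluster $Q$ contains the legs of at most $|Q|^3$ occurring $j$-trees. So Lemma~\ref{lem:loss} gives, a.a.s.,
\[
|\loss_\alpha(K)-Z|\le Z^-+\mathbf 1_{\cE_x}\sum_{Q\text{ heavy}}|Q|^3.
\]
By Lemma~\ref{lem:clusters}(iv) and $x\ge d/1.07$, the right-hand side has expectation at most $o(\mu)+ne^{-3.6d}=o(\mu)$. By Markov's inequality it is a.a.s.\ $o(\mu)$ if $\mu\to\infty$, and a.a.s.\ zero if $\mu$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
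In (i) we have $\mu\to e^{-c}/\big(6\cdot3^{3j}((j-1)!)^3\big)=e^{-c}/a_j$, so the statement follows from Theorem~\ref{thm:loss}.

For (ii) we may assume $c_n\le\log\log n$. By Theorem~\ref{thm:cores}, (P3), and~\eqref{eq:same}, it suffices to show that a.a.s.\ no $G_m$ with $m\ge m_0$ and $d\le100\log n$ has a $j$-spider. Put $y_0=2m_0/n-1$. A.a.s.\ $G(y_0/n)\subseteq G_{m_0}$. Together with (P1), this shows that each $G_m$ under consideration lies between $G(y/n)$ and $G((y+1)/n)$ for some $y\in\{y_0,y_0+1,\dots\}$ with $y\le200\log n$.

A $j$-spider in such a graph gives a star with three leaves in $G((y+1)/n)$, in which each leaf has at most $j-1$ neighbours in $G(y/n)$ outside the star. The expected number of such stars is $O(ny^{3j}e^{-3y})$. Summing over $y$ gives $O(ny_0^{3j}e^{-3y_0})=O(e^{-c_n})=o(1)$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AnaPack} M.~Anastos. Packing Hamilton cycles in cores of random graphs. arXiv:2107.03527, 2021.

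\bibitem{Ana} M.~Anastos. A note on long cycles in sparse random graphs. \emph{Electron. J. Combin.}, 30(2):P2.21, 2023.

\bibitem{AF} M.~Anastos and A.~Frieze. A scaling limit for the length of the longest cycle in a sparse random graph. \emph{J. Combin. Theory Ser. B}, 148:184--208, 2021.

\bibitem{BKS} S.~Ben-Shimon, M.~Krivelevich, and B.~Sudakov. On the resilience of Hamiltonicity and optimal packing of Hamilton cycles in random graphs. \emph{SIAM J. Discrete Math.}, 25:1176--1193, 2011.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. A sharp concentration inequality with applications. \emph{Random Structures Algorithms}, 16:277--292, 2000.

\bibitem{DKMS} D.~Dellamonica~Jr., Y.~Kohayakawa, M.~Marciniszyn, and A.~Steger. On the resilience of long cycles in random graphs. \emph{Electron. J. Combin.}, 15:R32, 2008.

\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc.}, 2:69--81, 1952.

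\bibitem{DKL} N.~Dragani\'c, J.~Kim, H.~Lee, D.~Munh\'a Correia, M.~Pavez-Sign\'e, and B.~Sudakov. Hamilton cycles in pseudorandom graphs: resilience and approximate decompositions. arXiv:2507.22807, 2025.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KLS} M.~Krivelevich, E.~Lubetzky, and B.~Sudakov. Cores of random graphs are born Hamiltonian. \emph{Proc. London Math. Soc.}, 109:161--188, 2014.

\bibitem{LS} C.~Lee and B.~Sudakov. Dirac's theorem for random graphs. \emph{Random Structures Algorithms}, 41:293--305, 2012.

\bibitem{Luc} T.~\L uczak. On matchings and Hamiltonian cycles in subgraphs of random graphs. In \emph{Random Graphs '85}, pages 171--185. North-Holland, 1987.

\bibitem{MSS} D.~Minzer, A.~Sah, and M.~Sawhney. On perfectly friendly bisections of random graphs. arXiv:2305.03543, 2023.

\bibitem{Mon} R.~Montgomery. Hamiltonicity in random graphs is born resilient. \emph{J. Combin. Theory Ser. B}, 139:316--341, 2019.

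\bibitem{NST} R.~Nenadov, A.~Steger, and M.~Truji\'c. Resilience of perfect matchings and Hamiltonicity in random graph processes. \emph{Random Structures Algorithms}, 54:797--819, 2019.

\bibitem{Posa} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.}, 14:359--364, 1976.

\bibitem{SV} B.~Sudakov and V.~H. Vu. Local resilience of graphs. \emph{Random Structures Algorithms}, 33:409--433, 2008.

\end{thebibliography}
\end{document}
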